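\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Slit}{\mathsf{Slit}}
\newcommand{\slit}{\mathbf{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\hcap}{hcap}

\title{A normal family proof of the chordal Komatu--Loewner equation for continuously growing hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murayama proved that the chordal Komatu--Loewner equations on a standard slit domain describe exactly the continuously growing hulls that have a continuous driving function. We give a short proof of this theorem, covering both implications and the motion of the slits. The difference quotients of the canonical maps lie in a compact family of typically real functions, and the complex Poisson kernel is their only possible limit. Brownian motion with darning, Green functions and Carath\'eodory's kernel theorem are not used.
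\end{abstract}

\section{Introduction}

The Komatu--Loewner equation does for multiply connected domains what Loewner's equation does for the upper half-plane $\uhp$. Murayama \cite[Theorem~4.6]{Mu19} determined the families of growing hulls that it describes, and the aim of this paper is a short, self-contained proof of his theorem. We first recall the background.

In $\uhp$, a continuous real function $\xi$ defines the flow $\dot g_t=2/(g_t-\xi(t))$. The points whose trajectories have ended by time $t$ form a hull $F_t$, and $g_t$ maps $\uhp\setminus F_t$ conformally onto $\uhp$; see \cite[Chapter~4]{La05}. Komatu \cite{Ko50} initiated the multiply connected theory. For hulls traced by a simple curve, the chordal equation was developed by Bauer and Friedrich \cite{BF08}, Lawler \cite{La06} and Drenning \cite{Dr11}. Chen, Fukushima and Rohde \cite{CFR16} and Chen and Fukushima \cite{CF18} then treated it by means of \emph{Brownian motion with darning} (BMD).

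The framework is as follows. A \emph{standard slit domain} is a domain $D=\uhp\setminus\bigcup_{j=1}^NC_j$, where the $C_j$ are disjoint horizontal slits. If hulls $F_t$ grow in $D$, then $D\setminus F_t$ is mapped onto a standard slit domain $D_t$ by a conformal map $g_t(z)=z+a_t/z+\cdots$. Write $z_j(t)$ and $z_j^r(t)$ for the left and right endpoints of the slits of $D_t$, and $\slit(t)$ for the configuration of these slits. The \emph{Komatu--Loewner equations} are
\begin{gather}
\dot z_j(t)=-\pi\dot a_t\Psi_{\slit(t)}(z_j(t),\xi(t)),\qquad
\dot z^r_j(t)=-\pi\dot a_t\Psi_{\slit(t)}(z^r_j(t),\xi(t)),\label{eq:KLs}\\
\dot g_t(z)=-\pi\dot a_t\Psi_{\slit(t)}(g_t(z),\xi(t)),\qquad g_0(z)=z\in D,\label{eq:KL}
\end{gather}
where $\Psi$ is the complex Poisson kernel of Section~\ref{sec:kernel}. Murayama's theorem, Theorem~\ref{thm:main} below, says that they hold if and only if $\{F_t\}$ grows continuously with driving function $\xi$ and half-plane capacity $a_t$.

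The proof in \cite{Mu19} combines five ingredients:
\begin{itemize}
\item an estimate for small hulls, derived from the BMD estimates in the appendix of \cite{CF18};
\item a version of the kernel theorem;
\item the analysis of the dependence of $\Psi$ on the slits in \cite[Section~9]{CFR16};
\item the derivation of the slit motion in \cite[Section~2]{CF18};
\item for the converse, Theorems~5.5, 5.8 and 5.12 of \cite{CF18}.
\end{itemize}
The later extension to measure-valued driving processes \cite{Mu20} also uses BMD, together with an integral representation of conformal maps; see also the monograph \cite{CFM23}. B\"ohm and Lauf \cite{BL14} gave a function-theoretic treatment of the radial equation for simple curves.

We use none of these results. The first three ingredients are replaced by one compactness argument (Section~\ref{sec:conv}). The last two become short computations in the coordinate $\theta$ given by $z=m+\ell\cos\theta$, which turns a slit into the real line. In this coordinate an endpoint is the maximum or minimum of a perturbed cosine, and the vector field is holomorphic and tangent to the real line. Apart from textbook facts about holomorphic functions, plane topology and ODEs, we quote only the classical parallel slit theorem, which provides $\Psi$. The applications of the theorem in \cite[Section~4.2]{Mu19} are not revisited.

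The individual devices have earlier sources. Lemma~\ref{lem:open} is the classical uniqueness argument for slit maps (\cite[Theorem~IX.23]{Ts59}, \cite[Proposition~2.3]{Mu19}). Inequality \eqref{eq:rog} is Rogosinski's \cite{Ro32}. Placing normalized increments in a compact class of functions with a positivity property is standard in simply connected Loewner theory \cite{Po75,GB92}, and a Lipschitz bound for the maps in terms of the capacity appears for slit domains in \cite{Mu20}. The coordinate $\theta$ merges the reflections and square roots used at the slits in \cite{CF18}, and we differentiate a maximum as in Danskin's theorem \cite{Da66}. As in \cite{La05,Dr11,Mu19}, we compute right derivatives first.

\section{Preliminaries}

We use the following terms.
\begin{itemize}
\item $\hat\C=\C\cup\{\infty\}$, $B(a,r)$ is an open disk, and $\Pi z=\bar z$.
\item A set is \emph{symmetric} if it is $\Pi$-invariant, and a function is symmetric if $f(\bar z)=\overline{f(z)}$.
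\item A \emph{hull} is a bounded, relatively closed set $F\subset\uhp$, possibly empty, such that $\uhp\setminus F$ is a simply connected domain.
\item A \emph{slit} is a closed horizontal segment of positive length. The $N$-tuples $\slit=(C_1,\dots,C_N)$ of disjoint slits in $\uhp$ form an open set $\Slit\subset\R^{3N}$. We put $D(\slit)=\uhp\setminus\bigcup_jC_j$ and $D^\natural(\slit)=\hat\C\setminus\bigcup_j(C_j\cup\Pi C_j)$.
\end{itemize}

\subsection{Holomorphic functions near a slit}

A holomorphic function $f$ is \emph{flat} at a slit $C$ if $\Im f(z)$ tends to a finite constant as $z\to C$. The first lemma is a maximum principle in which such slits can be ignored.

\begin{lem}\label{lem:open}
Let $f$ be bounded, holomorphic and non-constant on a domain $\Omega\subsetneq\hat\C$, and let $Y$ be the set of cluster values of $\Im f$ at $\partial\Omega$. Then $Y$ is infinite. If $Y$ contains only finitely many negative numbers, then $\Im f>0$.
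\end{lem}

\begin{proof}
It suffices to show that $Y$ contains the open interval $\Im f(\Omega)$. For $y$ in this interval, let $w$ be the rightmost point of $\overline{f(\Omega)}$ on the line $\Im w=y$. Since $f(\Omega)$ is open, $w\notin f(\Omega)$. Hence $w$ is a cluster value of $f$ at $\partial\Omega$, and $y\in Y$.
\end{proof}

For a slit $C$ with midpoint $m$ and length $2\ell$, put
\[
J(\theta)=m+\ell\cos\theta,\qquad S_\delta=\{\theta\in\C;\ |\Im\theta|\le\delta\}.
\]
Then $E=J(S_\delta)$ is a filled ellipse, $J(\R)=C$, and $J$ maps $\{0<\Im\theta\le\delta\}$ onto $E\setminus C$, injectively modulo $2\pi$. Let $\A_\delta$ be the real vector space of continuous $2\pi$-periodic functions on $S_\delta$ that are holomorphic inside and have constant imaginary part on $\R$.

\begin{lem}\label{lem:unfold}
Let $f$ be holomorphic on $U\setminus C$, where $U$ is a neighborhood of $E$. Then $f$ is flat at $C$ if and only if $f\circ J$ extends from $\{0<\Im\theta\le\delta\}$ to a function $\tilde f\in\A_\delta$. Moreover,
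\begin{equation}\label{eq:max}
\max_{S_\delta}|\varphi|\le3\max_{\Im\theta=\delta}|\varphi|,\qquad\varphi\in\A_\delta.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is Schwarz's reflection principle. For the second, let $c$ be the value of $\Im\varphi$ on $\R$ and $M$ the maximum on the right. The mean of $\varphi$ over a period is the same on all horizontal lines, so $|c|\le M$. Since $\varphi(\bar\theta)=\overline{\varphi(\theta)}+2ic$, we have $|\varphi|\le3M$ on both edges of $S_\delta$, and the maximum principle applies.
\end{proof}

We call $\tilde f$ the \emph{unfolding} of $f$ at $C$. It shows that a flat function is bounded near $C$ and that its cluster set at $C$ is $\tilde f(\R)$. Its limits at the left and right endpoints are $\tilde f(\pi)$ and $\tilde f(0)$, and we take these as its values there. Cauchy's theorem also gives
\begin{equation}\label{eq:period}
\oint_{\partial E}f\,dz=\pm\int_0^{2\pi}\tilde f(\theta)\,\ell\sin\theta\,d\theta\in\R.
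\end{equation}
We call $\delta$ \emph{admissible} for $\slit\in\Slit$ if the $N$ ellipses are disjoint and lie in $\uhp$. This is an open condition on $\slit$.

\subsection{Complex Poisson kernel and canonical maps}\label{sec:kernel}

A homeomorphism between finitely connected domains induces a bijection between their complementary components. We use this fact without further mention.

\begin{prop}\label{prop:Psi}
For $\slit\in\Slit$ and $\xi\in\R$ there is a unique function $\Psi=\Psi_\slit(\cdot,\xi)$, flat at all $2N$ slits of $D^\natural(\slit)$, such that $H(z)=\Psi(z)+1/(\pi(z-\xi))$ is holomorphic on $D^\natural(\slit)$ and vanishes at $\infty$. It is symmetric, $\Im\Psi>0$ on $D(\slit)$, and $\pi\Psi(z)=-1/z+O(z^{-2})$ at $\infty$.
\end{prop}

\begin{proof}
By the parallel slit theorem \cite[Theorem~IX.22]{Ts59}, there is a conformal map $\phi$ of $D^\natural(\slit)$ onto the complement in $\hat\C$ of finitely many horizontal slits, with $\phi(z)=1/(z-\xi)+O(1)$ at $\xi$. Take $\Psi=(\phi(\infty)-\phi)/\pi$. The difference of two candidates is bounded and flat, so it vanishes by Lemma~\ref{lem:open}. Uniqueness implies symmetry.

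Near $\xi$ we have $\Im H(z)=O(\Im z)$, so $\Im\Psi\ge0$ on the upper half of $\partial B(\xi,\varepsilon)$ for small $\varepsilon$. Lemma~\ref{lem:open} on $D(\slit)\setminus\overline{B(\xi,\varepsilon)}$ gives $\Im\Psi>0$.

By symmetry, if $I$ is the integral of $\Psi\,dz$ around $C_j$, then the integral around $\Pi C_j$ is $-\bar I$. The two cancel by \eqref{eq:period}. So the coefficient of $1/z$ at $\infty$ equals the residue $-1/\pi$ at $\xi$.
\end{proof}

After reflection, the BMD complex Poisson kernel has the defining properties above (see \cite[Section~2.1]{Mu19}). It is therefore the same function as $\Psi$.

Let $F$ be a hull in $D=D(\slit)$. The \emph{canonical map} of $F$ is the conformal map $g$ of $D\setminus F$ onto a standard slit domain $D(\slit')$ with $g(z)-z\to0$ at $\infty$. Its existence \cite[Theorem~7.2]{CFR16} belongs to the setting of the theorem and plays no other role here. We number the slits so that $z\to C_j$ if and only if $g(z)\to C_j'$. Then $g$ is flat at $C_j$, and $\tilde g(\R)=C_j'$.

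The outer boundary components correspond as well. Hence $g$ extends by reflection to $\{|z|>R\}$ whenever $B(0,R)$ contains $\overline F$ and the slits, and
\[
g(z)=z+\frac az+O(z^{-2}),\qquad a=:\hcap^D(F)\in\R.
\]
Being injective and covering a neighborhood of $\infty$, the map $g$ is bounded on bounded sets. Thus $g(z)-z$ is bounded, and $\Im g\to0$ at every finite point of $\partial(\uhp\setminus F)$. Lemma~\ref{lem:open}, applied to a difference, shows that $g$ is unique.

\section{Convergence of a sequence of typically real functions}\label{sec:conv}

\begin{dfn}
Let $\Omega\ni\infty$ be a symmetric domain with $\Omega\cap\uhp$ connected. We denote by $\T(\Omega)$ the set of symmetric holomorphic functions $h$ on $\Omega$ with $\Im h\ge0$ on $\Omega\cap\uhp$ and $h(z)=-1/z+O(z^{-2})$ at $\infty$.
\end{dfn}

Suppose that $h(z)=\sum_{n\in\mathbb Z}b_n(z-x)^n$ near the circle $|z-x|=\rho$, where $x$ and all $b_n$ are real, and that $\Im h\ge0$ on the upper half of the circle. The numbers $b_n\rho^n-b_{-n}\rho^{-n}$ are the sine coefficients of $\Im h(x+\rho e^{i\theta})$. Since $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$,
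\begin{equation}\label{eq:rog}
|b_n\rho^n-b_{-n}\rho^{-n}|\le n\,(b_1\rho-b_{-1}\rho^{-1}),\qquad n\ge1.
\end{equation}

\begin{lem}\label{lem:compact}
$\T(\Omega)$ is locally bounded on $\Omega$, and hence compact under locally uniform convergence.
\end{lem}

\begin{proof}
Let $h\in\T(\Omega)$, and choose $R$ with $\{|z|\ge R\}\subset\Omega$. On $|z|=R$, \eqref{eq:rog} reads $|b_{-n}|R^{-n}\le n/R$. Hence $|h|\le2/R$ on $\{|z|\ge2R\}$.

On $\Omega\cap\uhp$ the functions $1/(h+i)$ have no zeros and are bounded by $1$, and their moduli at $2iR$ are bounded below. By the theorems of Montel and Hurwitz, $\T(\Omega)$ is locally bounded on $\Omega\cap\uhp$. By symmetry it is locally bounded off $\R$.

Finally let $x\in\R$ and $\overline{B(x,\rho)}\subset\Omega$. Here \eqref{eq:rog} gives $|b_n|\rho^{n-1}\le nb_1$. Since $\sum_{n\ge2}n6^{1-n}<1/2$,
\[
|h(z)-h(x)-b_1(z-x)|\le\tfrac12b_1|z-x|,\qquad|z-x|\le\rho/6.
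\]
At $z_0=x+i\rho/6$ this yields $\Im h(z_0)\ge b_1\rho/12$. On the same disk we therefore have $|h(z)-h(z_0)|\le b_1\rho/2\le6|h(z_0)|$, and $h(z_0)$ has already been bounded.
\end{proof}

\begin{thm}\label{thm:conv}
Let $\slit_n\to\slit$ in $\Slit$, $\xi\in\R$ and $r_n\to0$. Suppose that $h_n\in\T\bigl(D^\natural(\slit_n)\setminus\overline{B(\xi,r_n)}\bigr)$ is flat at the slits. Then $h_n\to\pi\Psi_\slit(\cdot,\xi)$ locally uniformly on $D^\natural(\slit)\setminus\{\xi\}$. If $\delta$ is admissible for $\slit$, then for each $j$ the unfoldings at the respective $j$-th slits converge uniformly on $S_\delta$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:compact} on an exhaustion of $D^\natural(\slit)\setminus\{\xi\}$. Every subsequence then has a further subsequence converging locally uniformly to some $h\in\T(D^\natural(\slit)\setminus\{\xi\})$. Along it the unfoldings $\tilde h_n$ converge uniformly on the line $\Im\theta=\delta$, and hence on $S_\delta$ by \eqref{eq:max}. Their limit lies in $\A_\delta$ and extends $h\circ J$. So $h$ is flat and $\tilde h_n\to\tilde h$.

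It remains to identify $h$. Apply \eqref{eq:rog} to its Laurent series at $\xi$, multiply by $\rho^n$ and let $\rho\to0$. This gives $b_{-n}=0$ for $n\ge2$. Thus for some real $\lambda$ the function $h-\lambda\Psi_\slit(\cdot,\xi)$ is holomorphic on $D^\natural(\slit)$, flat, and zero at $\infty$. It vanishes by Lemma~\ref{lem:open}, and the expansions at $\infty$ give $\lambda=\pi$.
\end{proof}

\begin{cor}\label{cor:cont}
$\Psi_\slit(z,\xi)$ is jointly continuous in $(\slit,\xi,z)$ for $z\in D^\natural(\slit)\setminus\{\xi\}$. Its unfoldings are jointly continuous in $(\slit,\xi,\theta)$ for $\theta\in S_\delta$, where $\delta$ is admissible. In particular, its values at the endpoints are continuous in $(\slit,\xi)$.
\end{cor}

\begin{proof}
If $(\slit_n,\xi_n)\to(\slit,\xi)$, take $h_n=\pi\Psi_{\slit_n}(\cdot,\xi_n)$ and $r_n=|\xi_n-\xi|+1/n$ in Theorem~\ref{thm:conv}.
\end{proof}

\section{Komatu--Loewner equation and growing hulls}

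Fix a standard slit domain $D$. A \emph{family of growing hulls} is a strictly increasing family $\{F_t\}_{0\le t<t_0}$ of hulls in $D$ with $F_0=\emptyset$. Its canonical maps are written $g_t\colon D\setminus F_t\to D_t=D(\slit(t))$, and the slits of $D_t$ are written $C_j(t)$. The following two notions are those of \cite{Mu19}.

\begin{dfn}
The family $\{F_t\}$ has \emph{driving function} $\xi\colon[0,t_0)\to\R$ if
\begin{equation}\label{eq:drive}
\bigcap_{\tau>0}\overline{g_t(F_{t+\tau}\setminus F_t)}=\{\xi(t)\},\qquad0\le t<t_0.
\end{equation}
It is \emph{continuous} if, whenever $t_n\to t<t_0$, the kernel of the sequence $D\setminus F_{t_n}$ is $D\setminus F_t$. The \emph{kernel} is the largest unbounded domain each of whose compact subsets lies in all but finitely many terms of the sequence.
\end{dfn}

Until Section~\ref{sec:main} we take $a_t=2t$. The vector field in \eqref{eq:KLs} and \eqref{eq:KL} is then
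\[
V_t(z):=-2\pi\Psi_{\slit(t)}(z,\xi(t)).
\]

\subsection{From the hulls to the equations}

\begin{prop}\label{prop:deduce}
Let $\{F_t\}$ be a family of growing hulls with $\hcap^D(F_t)=2t$ and continuous driving function $\xi$. Then $\slit(t)$ solves \eqref{eq:KLs}, and $g_t(z)$ solves \eqref{eq:KL} on $[0,T]$ whenever $T<t_0$ and $z\in D\setminus F_T$.
\end{prop}

\begin{proof}
\emph{Continuity in $t$.} For $0\le u<t\le T$ put
\[
q_{u,t}=\frac{g_u-g_t}{2(t-u)}\qquad\text{on }D\setminus F_t.
\]
This function is bounded and flat, and equals $-1/z+O(z^{-2})$ at $\infty$. At finite points of $\partial(\uhp\setminus F_t)$ we have $\Im g_t\to0$, while $\Im g_u>0$. Hence $\Im q_{u,t}>0$ by Lemma~\ref{lem:open}.

After reflection, all the $q_{u,t}$ belong to $\T(\Omega)$, where $\Omega$ is the union of $D\setminus F_T$, its mirror image and a fixed neighborhood of $\infty$. By Lemma~\ref{lem:compact}, $g_t(z)$ is Lipschitz in $t\in[0,T]$, locally uniformly in $z\in D\setminus F_T$. By \eqref{eq:max}, with $\delta$ so small that the ellipses miss $F_T$, the unfolding $\tilde g_t$ at $C_j$ is uniformly Lipschitz in $t$. Since $C_j(t)=\tilde g_t(\R)$, the function $\slit(t)$ is continuous.

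\emph{Right derivative of $g_t$.} Fix $u<T$. By \eqref{eq:drive} there are radii $r_t$, tending to $0$ as $t\downarrow u$, with $g_u(F_t\setminus F_u)\subset B(\xi(u),r_t)$. On $D_u\setminus\overline{B(\xi(u),r_t)}$ put
\[
f_t=g_t\circ g_u^{-1},\qquad h_t(w)=q_{u,t}(g_u^{-1}(w))=\frac{w-f_t(w)}{2(t-u)}.
\]
Then $h_t$ is bounded and flat, $wh_t(w)\to-1$ at $\infty$, and
\[
0<\Im h_t(w)<\frac{\Im w}{2(t-u)}.
\]
So $h_t$ extends by reflection to a member of $\T\bigl(D^\natural(\slit(u))\setminus\overline{B(\xi(u),r_t)}\bigr)$. Theorem~\ref{thm:conv} gives
\begin{equation}\label{eq:expand}
f_t(w)=w+(t-u)\bigl(V_u(w)+o(1)\bigr),\qquad t\downarrow u.
\end{equation}
With $w=g_u(z)$, this says that $g_t(z)$ has right derivative $V_u(g_u(z))$ at $u$.

\emph{Right derivatives of the endpoints.} Let $C_j(u)$ have midpoint $m$ and length $2\ell$. By Theorem~\ref{thm:conv}, \eqref{eq:expand} also holds for the unfoldings at $C_j(u)$:
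\begin{equation}\label{eq:cos}
\tilde f_t(\theta)=m+\ell\cos\theta+(t-u)\bigl(\tilde V_u(\theta)+o(1)\bigr)\quad\text{uniformly in }\theta\in\R.
\end{equation}
Since $\tilde f_t(\R)=C_j(t)$, we can choose $\theta_t\in[-\pi,\pi]$ with $\tilde f_t(\theta_t)=z_j^r(t)$. The inequality $\Re\tilde f_t(\theta_t)\ge\Re\tilde f_t(0)$ reads
\[
0\le\ell(1-\cos\theta_t)\le(t-u)\bigl(\Re\tilde V_u(\theta_t)-\Re\tilde V_u(0)+o(1)\bigr).
\]
It shows first that $\theta_t\to0$, and then that $1-\cos\theta_t=o(t-u)$. Putting $\theta=\theta_t$ in \eqref{eq:cos}, we see that $z_j^r$ has right derivative $\tilde V_u(0)=V_u(z_j^r(u))$ at $u$. The left endpoint is treated in the same way, with $\pi$ in place of $0$.

All these right derivatives are continuous in $u$, by the first step and Corollary~\ref{cor:cont}. A continuous function with a continuous right derivative is continuously differentiable \cite[Lemma~4.3]{La05}, which finishes the proof.
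\end{proof}

\subsection{From the equations to the hulls}

Now let $\xi$ be continuous, and let $\slit\colon[0,t_0)\to\Slit$ solve \eqref{eq:KLs} with $D(\slit(0))=D$. Put $D_t=D(\slit(t))$. By Corollary~\ref{cor:cont}, $V_t(z)$ is continuous, and holomorphic in $z$, on the relatively open set
\[
\{(t,z)\in[0,t_0)\times\C;\ z\in D^\natural(\slit(t)),\ z\ne\xi(t)\}.
\]
So $\dot z=V_t(z)$ has unique maximal solutions in this set. They depend holomorphically on the initial point, and their lifetimes are lower semicontinuous. Since $V_t$ is real on $\R$, a solution that starts in $\uhp$ stays in $\uhp$. For $z\in D$ let $g_t(z)$, $0\le t<t_z$, be the solution starting from $z$, and put
\begin{equation}\label{eq:Ft}
F_t=\{z\in D;\ t_z\le t\}.
\end{equation}

\begin{lem}\label{lem:flow}
Fix $T<t_0$.
\begin{enumerate}
\item No solution tends to a slit at a time in $[0,T]$, either forward or backward. Points $z\in D$ near $C_j$ have $t_z>T$, and $g_t(z)\to C_j(t)$ as $z\to C_j$ for $t\le T$.
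\item For each $\varepsilon>0$ there is $\tau>0$ such that, if $u\le T$, $w\in D_u$ and $|w-\xi(u)|\ge3\varepsilon$, then the solution through $(u,w)$ exists on $[u-\tau,u+\tau]\cap[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\delta$ admissible for all $\slit(t)$, $t\le T$. By Corollary~\ref{cor:cont}, the unfoldings $\tilde V_t$ are uniformly bounded on $S_\delta$.

(i) Let $C_j(t)$ have midpoint $m(t)$ and length $2\ell(t)$. Inside the ellipse, write a solution as $z(t)=m(t)+\ell(t)\cos\theta(t)$ with $\Im\theta(t)>0$. Then $\dot\theta=W_t(\theta)$, where
\[
W_t(\theta)=\frac{\dot m(t)+\dot\ell(t)\cos\theta-\tilde V_t(\theta)}{\ell(t)\sin\theta}.
\]
The numerator belongs to $\A_\delta$, and \eqref{eq:KLs} says precisely that it vanishes at $0$ and $\pi$. Hence $W_t$ is holomorphic inside $S_\delta$ and real on $\R$. It is bounded on the edges of $S_\delta$ uniformly in $t\le T$, and so throughout $S_\delta$. Cauchy's estimate gives a constant $K$ with $|\Im W_t(\theta)|\le K|\Im\theta|$ on $S_{\delta/2}$. Therefore
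\[
\Bigl|\frac d{dt}\log\Im\theta(t)\Bigr|\le K\qquad\text{while }\Im\theta(t)\le\delta/2.
\]
Since the slit is given by $\Im\theta=0$, all the assertions of (i) follow.

(ii) For $t\le T$ and $|z-\xi(t)|\ge\varepsilon$, the function $|V_t(z)|$ is bounded by some $M$. Inside the ellipses and their mirror images this is the bound on $\tilde V_t$, and elsewhere it follows from Corollary~\ref{cor:cont} and the compactness of $\hat\C$. Choose $\tau$ so that $M\tau<\varepsilon$ and $\xi$ oscillates by less than $\varepsilon$ on subintervals of $[0,T]$ of length $\tau$. As long as it exists in the stated interval, the solution stays in $B(w,\varepsilon)$ and has speed at most $M$. If it ended at a time $t_*$ of that interval, it would have a limit different from $\xi(t_*)$. By (i) this limit is not on a slit, so the solution could be continued.
\end{proof}

\begin{prop}\label{prop:generate}
The sets \eqref{eq:Ft} form a continuous family of growing hulls with driving function $\xi$ and $\hcap^D(F_t)=2t$. Their canonical maps are $g_t\colon D\setminus F_t\to D_t$.
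\end{prop}

\begin{proof}
We work on $[0,T]$, where $T<t_0$ is arbitrary.

\emph{Canonical maps.} The map $g_t$ is holomorphic and injective from the open set $D\setminus F_t$ into $D_t$. Follow the solution through $(t,w)$, $w\in D_t$, backward in time. Its imaginary part increases because $\Im\Psi>0$, so its distance from $\xi$ is at least $\Im w$. By repeated use of Lemma~\ref{lem:flow}(ii) it reaches time $0$. Hence $g_t$ is onto $D_t$.

By Proposition~\ref{prop:Psi} and Corollary~\ref{cor:cont}, $V_t(z)=2/z+O(z^{-2})$ at $\infty$, uniformly in $t\le T$. Thus $F_t$ is bounded and $g_t(z)=z+2t/z+O(z^{-2})$. By Lemma~\ref{lem:flow}(i), $F_t$ misses a neighborhood of the slits, so it is closed in $\uhp$. Being conformally equivalent to $D_t$, the set $D\setminus F_t$ is a domain with $N+1$ complementary components in $\hat\C$. The slits $C_j$ are $N$ of them, so $\uhp\setminus F_t$ is a simply connected domain.

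Thus $F_t$ is a hull with canonical map $g_t$ and capacity $2t$. The slits are correctly numbered by Lemma~\ref{lem:flow}(i). The hulls increase strictly because their capacities differ.

\emph{Driving function.} Lemma~\ref{lem:flow}(ii) shows that the non-empty set $g_u(F_{u+\tau}\setminus F_u)$ lies in $B(\xi(u),3\varepsilon)$ when $u+\tau\le T$. This proves \eqref{eq:drive}. The same lemma shows that
\begin{equation}\label{eq:hit}
g_t(z)-\xi(t)\to0\quad\text{as }t\uparrow t_z,\qquad\text{if }t_z\le T.
\end{equation}

\emph{Continuity.} Let $t_n\to t<T$, and let $\Omega$ be the kernel of $D\setminus F_{t_n}$. Since $t_z$ is lower semicontinuous, $\Omega\supset D\setminus F_t$. Suppose that $z\in\Omega\cap F_t$. Then $t_n<t_z\le t$ for large $n$, so $t_z=t$, and $\Im g_{t_n}(z)\to0$ by \eqref{eq:hit}. On each relatively compact subdomain of $\Omega$, the functions $\Im g_{t_n}$ are eventually positive and harmonic. By Harnack's inequality they tend to $0$ throughout $\Omega$. But on $D\setminus F_t$ they tend to $\Im g_t>0$, a contradiction. Hence $\Omega=D\setminus F_t$.
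\end{proof}

\subsection{The characterization}\label{sec:main}

\begin{thm}[{\cite[Theorem~4.6]{Mu19}}]\label{thm:main}
Let $\xi$ be continuous on $[0,t_0)$, and let $a_t$ be strictly increasing and differentiable there, with $a_0=0$. Let $\slit\colon[0,t_0)\to\Slit$ satisfy $D(\slit(0))=D$, and consider sets $F_t\subset D$ and maps $g_t\colon D\setminus F_t\to D(\slit(t))$. The following are equivalent.
\begin{enumerate}
\item $\{F_t\}$ is a continuous family of growing hulls in $D$ with driving function $\xi$, half-plane capacity $a_t$ and canonical maps $g_t\colon D\setminus F_t\to D(\slit(t))$.
\item $\slit(t)$ solves \eqref{eq:KLs}, $g_t(z)$ is the maximal solution of \eqref{eq:KL} for each $z\in D$, and $F_t$ is given by \eqref{eq:Ft}.
\item $\{F_t\}$ is a family of growing hulls with canonical maps $g_t\colon D\setminus F_t\to D(\slit(t))$, the function $\slit(t)$ solves \eqref{eq:KLs}, and $g_t(z)$ solves \eqref{eq:KL} on $[0,T]$ whenever $z\in D\setminus F_T$.
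\end{enumerate}
\end{thm}

Conditions (ii) and (iii) are the two ways of reading ``$\slit(t)$ and $g_t(z)$ solve the equations''. In (ii) the hulls are produced by the equations, and in (iii) they are given beforehand.

\begin{proof}
We first reduce to $a_t=2t$. If $v$ is continuous, the Stieltjes integral $\int_0^tv\,da$ has derivative $\dot a_tv(t)$ at every $t$. Hence $\dot x=\dot a_tv$ holds everywhere if and only if $x(t)=x(0)+\int_0^tv\,da$, that is, if and only if $x$ has derivative $v$ as a function of $a_t$. By Corollary~\ref{cor:cont} this applies to \eqref{eq:KLs} and \eqref{eq:KL}. So all three conditions are preserved when $a_t/2$ is taken as the new time.

Now (i)$\Rightarrow$(iii) is Proposition~\ref{prop:deduce}, and (ii)$\Rightarrow$(i) is Proposition~\ref{prop:generate}. Assume (iii), and let $g_t^*$ and $F_t^*$ be produced by \eqref{eq:KL} and \eqref{eq:Ft}. By uniqueness of solutions, $D\setminus F_t\subset D\setminus F_t^*$ and $g_t^*$ extends $g_t$. But $g_t^*$ is injective with values in $D_t$, and $g_t$ is already onto $D_t$. Hence $F_t=F_t^*$ and $g_t=g_t^*$, which is (ii).
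\end{proof}

\begin{rem}
Proposition~\ref{prop:deduce} does not assume that $\{F_t\}$ is continuous. Under the hypotheses on $\xi$ and $a_t$, the word ``continuous'' can therefore be dropped from (i). The proof also covers $N=0$, where \eqref{eq:KL} is the chordal Loewner equation.
\end{rem}

\end{document}
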